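\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\G}{\Gamma}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sd}{\mathrm{sd}}

\title{Classifying and counting string C-groups of high rank\\ for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of string C-groups of rank $n-\kappa$ for $S_n$ is known to be independent of $n$ once $n\geq 2\kappa+3$. We prove the counterpart of this theorem for alternating groups, whose highest rank is $\lfloor\frac{n-1}{2}\rfloor$ for $n\ge12$. For every $k\geq1$, the string C-groups of rank $r$ for $A_{2r+k}$ fall into finitely many families, each obtained from one permutation representation graph by stretching at most four double paths. As soon as $r$ exceeds an absolute constant times $k$, their number is a polynomial in $r$ on each parity class. The degree is at most three, however large $k$ is, and it equals three for all large $k$. The number of self-dual examples is linear on each class of $r$ modulo $4$, and the highest rank of a self-dual string C-group for $A_n$ differs from $n/2$ by an amount that eventually depends only on $n$ modulo $8$.

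\medskip\noindent MSC 20B25, 20D06, 52B11, 05A15
\end{abstract}

\section{Introduction}

A \emph{string C-group} of rank $r$ is a group $\G$ with distinguished involutory generators $\rho_0,\ldots,\rho_{r-1}$, such that $\rho_i$ commutes with $\rho_j$ for $|i-j|\geq2$ and the \emph{intersection condition}
\[
\langle \rho_i \mid i\in I\rangle\cap\langle\rho_i\mid i\in J\rangle=\langle\rho_i\mid i\in I\cap J\rangle
\]
holds for all $I$ and $J$. These are exactly the automorphism groups of abstract regular polytopes \cite[Section 2E]{ARP}. Once the highest rank for a given group is known, the next question is: What do the representations of high rank look like, and how many are there?

For symmetric groups this was answered by Cameron, Fernandes and Leemans \cite{CFL}. They proved that the number of string C-groups of rank $n-\kappa$ for $S_n$ depends only on $\kappa$ when $n\geq2\kappa+3$. For alternating groups, the highest rank is $\lfloor\frac{n-1}{2}\rfloor$ when $n\geq12$ \cite{CFLM,FLM12}, and every rank from $3$ up to this one occurs \cite{FL19,Mixer}. Much less is known about the set of all representations. Those of rank at least $\frac{n-1}{2}$ with a $2$-fracture graph are listed in \cite{CFL}, where it is noted that even the highest rank had not been classified. Recently, Cunningham and Mixer \cite{CM} built $\lfloor\frac{n+9}{8}\rfloor$ self-dual string C-groups of rank $\frac{n-3}{2}$ for $A_n$ when $15\le n\equiv3\pmod 4$. They asked whether there are others, and how large the rank of a self-dual representation can be. Their examples show that for alternating groups the count does not stabilize. In this paper we determine what happens instead.

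The \emph{excess} of a string C-group of rank $r$ for $A_n$ is $k=n-2r$. By \cite{CFLM}, it is positive when $n\geq12$. A \emph{ladder} of length $b-a+1$ is an interval $[a,b]$ of indices for which there are distinct points $x_i,x_i'$ $(a-1\leq i\leq b)$ with
\begin{equation}\label{eq:ladder}
\rho_i=(x_{i-1},x_i)(x'_{i-1},x'_i)\qquad(a\leq i\leq b).
\end{equation}
We call a ladder \emph{long} if its length is at least $20$. In the three theorems below, $C$ is one absolute constant and $k$ is any positive integer.

\begin{theorem}\label{thm:structure}
A string C-group of rank $r$ for $A_{2r+k}$ has at most four maximal long ladders, and they contain all but at most $Ck$ of its generators. If their lengths are changed by arbitrary even amounts, keeping them long, then the result is again a string C-group of excess $k$ for an alternating group. In this way the string C-groups of excess $k$ split into finitely many families, each with at most four parameters.
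\end{theorem}

In particular, all but $O(k)$ entries of the Schl\"afli symbol are equal to $3$. Let $a_k(r)$ be the number of isomorphism classes of string C-groups of rank $r$ for $A_{2r+k}$, and let $a_k^{\sd}(r)$ be the number of these that are self-dual.

\begin{theorem}\label{thm:count}
There are polynomials $f_{k,0}$ and $f_{k,1}$ of degree at most $3$ such that
\[
a_k(r)=f_{k,\,r\bmod 2}(r)\qquad\text{for all } r>Ck.
\]
Both have degree exactly $3$ if $k=3$ or $k\geq87$.
\end{theorem}

\begin{theorem}\label{thm:sd}
For $r>Ck$, the number $a_k^{\sd}(r)$ is a polynomial in $r$ of degree at most $1$ on each residue class modulo $4$. There are positive integers $k_0,\ldots,k_7\leq24$ such that, for all sufficiently large $n\equiv i\pmod 8$, the highest rank of a self-dual string C-group for $A_n$ is $\frac{n-k_i}{2}$.
\end{theorem}

Thus the linear growth found in \cite{CM} is the true order of magnitude. We do not compute the polynomials or the integers $k_i$; the proofs reduce this to a finite calculation for each $k$.

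Ladders are visible in the examples of \cite{FLM12,CM} and in the imprimitive groups of \cite{CFL,FP}. Our stretching operation is modeled on the rank and degree extension of \cite{CFL}, and the cuts in Section~\ref{sec:exist} are instances of the perfect splits of that paper. The main new step is to prove that long ladders must occur. This needs the intersection condition, since without it there are independent generating sets of size $\lfloor 3(n-1)/5\rfloor$ with no long ladder \cite{AFS}. We use a partition of the points into layers in place of the fracture graphs of \cite{CFLM,CFL}. The proof of Theorem~\ref{thm:structure} does not depend on the classification of finite simple groups.

Section~\ref{sec:background} collects notation and two basic facts. In Section~\ref{sec:stretch} we show that stretching a long ladder has no effect on the intersection condition, and that there are at most four maximal long ladders. In Section~\ref{sec:exist} we find a long ladder whenever the rank is large compared with the excess. Section~\ref{sec:families} gives some examples and completes the proofs, and we end with open problems.

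\section{Background}\label{sec:background}

\subsection{String C-groups}

An \emph{sggi} is a group $\G=\langle\rho_0,\ldots,\rho_{r-1}\rangle$ generated by involutions such that $\rho_i$ and $\rho_j$ commute for $|i-j|\geq2$. We refer to the indices as \emph{labels}. For an interval $J$ of labels we put $\G_J=\langle\rho_j\mid j\in J\rangle$, and we use $\G_{<i}$, $\G_{\leq i}$, $\G_{>i}$ and $\G_{\geq i}$ in the obvious sense. Note that $\G_{<i}$ commutes with $\G_{>i}$. Isomorphisms of sggis preserve labels. The \emph{dual} of $\G$ has the same generators in reverse order, and $\G$ is \emph{self-dual} if it is isomorphic to its dual. Induction on the rank gives the following form of \cite[Proposition 2E16]{ARP}.

\begin{proposition}\label{prop:criterion}
An sggi is a string C-group if and only if $\G_{[u,w-1]}\cap\G_{[u+1,w]}=\G_{[u+1,w-1]}$ for all labels $u<w$.
\end{proposition}

\subsection{Permutation groups}

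Permutations act on the right. If $\G$ acts on $\Omega$, its \emph{permutation representation graph} has vertex set $\Omega$ and an $i$-edge for each transposition of $\rho_i$. For $n\neq6$, two sggis equal to $A_n$ are isomorphic exactly when their labeled graphs are. The \emph{support} of a group is the set of points that it moves, and $\Alt(X)$ is the group of even permutations supported on $X$. Recall that a set of $3$-cycles whose supports form a connected hypergraph on $X$ generates $\Alt(X)$. The next lemma is a variant of \cite[Proposition 3.3]{CM}.

\begin{lemma}\label{lem:3cycle}
If the supports of $L$ and $R$ have exactly one point $v$ in common, then $\langle L,R\rangle$ contains $\Alt(v\langle L,R\rangle)$.
\end{lemma}

\begin{proof}
The orbit of $v$ is $vL\cup vR$. If $g\in L$ and $h\in R$ both move $v$, then $g^{-1}h^{-1}gh$ is a $3$-cycle on $\{v,vg,vh\}$, and these $3$-cycles generate the required group.
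\end{proof}

\section{A stretching operation}\label{sec:stretch}

\subsection{Ladders}

Throughout this section, $\G$ is a transitive sggi on $\Omega$ with a ladder $[a,b]$ of length at least $10$. The pairs $\gamma_i=(x_i,x_i')$ are its \emph{columns}, and we also use this symbol for the underlying set. The columns other than $\gamma_{a-1}$ and $\gamma_b$ are \emph{inner}. The sets $\{x_i\}$ and $\{x_i'\}$ are the \emph{rails}. A permutation is \emph{uniform} on a set of columns if it fixes all of their points or swaps the two points of each.

If $j<a$, then $\rho_j$ commutes with $\rho_{a+1},\ldots,\rho_b$, and so it is uniform on $\gamma_a,\ldots,\gamma_b$. Dually, if $j>b$, then $\rho_j$ is uniform on $\gamma_{a-1},\ldots,\gamma_{b-1}$. We call $j\notin[a,b]$ a \emph{rung label} if $\rho_j$ swaps the points of the inner columns. Put
\[
E=\gamma_{a-1}\G_{<a},\qquad F=\gamma_b\G_{>b}.
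\]

\begin{lemma}\label{lem:sides}
\begin{enumerate}
\item[(1)] Let $j>b$. If $j$ is a rung label, then $\rho_j$ swaps the two points of $\gamma_{a-1}g$ for every $g\in\G_{<a}$. Otherwise $\rho_j$ fixes $E$ pointwise. The dual statement holds for $j<a$ and $F$.
\item[(2)] The set $\Omega$ is the disjoint union of $E$, $F$ and the inner columns.
\item[(3)] If $J=[u,w]\supseteq[a,b]$, then the union $O_J$ of the $\G_J$-orbits that meet the ladder consists of $\gamma_{a-1}\G_{[u,a-1]}$, $\gamma_b\G_{[b+1,w]}$ and the inner columns.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\rho_j$ commutes with $\G_{<a}$. It shows that the set described in (3) is $\G_J$-invariant, which proves (3). By transitivity, the sets in (2) cover $\Omega$. The inner columns are preserved by $\G_{<a}$ and $\G_{>b}$, so they miss $E$ and $F$. If $xg=yh$ with $x\in\gamma_{a-1}$, $y\in\gamma_b$, $g\in\G_{<a}$ and $h\in\G_{>b}$, then $xh^{-1}=yg^{-1}$ lies in both $\gamma_{a-1}$ and $\gamma_b$, which is impossible.
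\end{proof}

A generator that moves only four points does not have a rung label. So if $[b,b+1]$ is a ladder, then so is $[a,b+1]$. It follows that a maximal long ladder contains every ladder with which it shares a label.

\subsection{The normal closure of a ladder}

For an ordered pair $p=(v,v')$ of distinct points, write $\overline p=(v',v)$. Put $p*j=\overline{p\rho_j}$ if $j$ is a rung label, and $p*j=p\rho_j$ otherwise. Given an interval $J\supseteq[a,b]$, let $T_J$ be the orbit of $\gamma_a$ under the involutions $*j$ with $j\in J$. It contains all the columns. The sets $T_J$ and $\overline{T_J}$ are equal or disjoint, and in the first case we call $T_J$ \emph{symmetric}. Every element of $\G_J$ maps $T_J$ onto $T_J$ or $\overline{T_J}$. In particular, an element of $\G_J$ that fixes both points of a column preserves $T_J$.

Let $X_J$ and $X_J'$ be the sets of first and second entries of the members of $T_J$, so that $O_J=X_J\cup X'_J$. For disjoint pairs $p=(v,v')$ and $q=(w,w')$, let $\tau(p,q)=(v,w)(v',w')$.

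\begin{proposition}\label{prop:types}
The permutations $\tau(p,q)$, for disjoint $p,q\in T_J$, generate a normal subgroup $N_J$ of $\G_J$. It consists of all even permutations that are supported on $O_J$ and preserve $T_J$. Furthermore, $T_J$ has one of the following four types.
\begin{enumerate}
\item[(a)] The members of $T_J$ are pairwise disjoint.
\item[(b)] $T_J$ is symmetric, and the underlying sets of its members partition $O_J$.
\item[(c)] $X_J\cap X_J'=\emptyset$ and $T_J=X_J\times X'_J$.
\item[(d)] $T_J$ consists of all pairs of distinct points of $O_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the subscript from $T$, $X$, $X'$ and $N$. Consider the property that $\tau(p,\gamma)\in\G_J$ for some column $\gamma$ disjoint from $p$. Conjugating by elements of $\G_{[a,b]}$ shows that it then holds for every such column. The columns have this property. It passes from $p$ to $p*j$, because $\tau(p,\gamma)^{\rho_j}=\tau(p*j,\gamma*j)$, and $\gamma*j$ is a column whenever $\gamma$ is inner. So it holds for all $p\in T$. For disjoint $p,q\in T$, choose a column $\gamma$ disjoint from both. Then $\tau(p,q)=\tau(p,\gamma)^{\tau(q,\gamma)}\in\G_J$. Since $\tau(\overline p,\overline q)=\tau(p,q)$, the subgroup $N$ is normal. Each of its generators fixes a column pointwise, so $N$ preserves $T$.

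If no two members of $T$ share exactly one point, then (a) or (b) holds. In these cases $N$ is the symmetric group on $T$, or the even part of a wreath product $2\wr S_m$, as claimed.

Now suppose that $p,q\in T$ share exactly one point. If it occurs in different positions, then for a column $\gamma$ disjoint from both, $q$ and $q\tau(p,\gamma)$ share exactly one point in the same position. So we may assume that $p=(u,w)$ and $q=(v,w)$, the case of a common first entry being similar. Take three columns $\gamma_i,\gamma_j,\gamma_l$ that miss $u,v,w$. Then $\tau(p,\gamma_i)\tau(q,\gamma_i)$ is a $3$-cycle on $\{u,v,x_i\}$, and conjugating by $\tau(p,\gamma_j)\tau(q,\gamma_l)$ gives a $3$-cycle on $\{x_i,x_j,x_l\}$. Since $N$ contains all permutations of the columns, it contains all $3$-cycles on each rail. Conjugating these by the elements $\tau(p',\gamma)$ with $p'\in T$ shows that $N$ contains $\Alt(X)$ and $\Alt(X')$. If $X$ meets $X'$, then $N=\Alt(O_J)$ and (d) holds. Otherwise $N$ consists of all even permutations of $O_J$ that preserve $X$, and (c) holds.
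\end{proof}

\subsection{Stretching and the intersection condition}

Define a new sggi $\G^+$ as follows. Insert two new columns $\delta_1,\delta_2$ between two consecutive inner columns, and renumber so that the ladder becomes $[a,b+2]$. A generator outside the ladder swaps the points of each new column if it has a rung label, and fixes them otherwise. Up to isomorphism, the result does not depend on where we insert the columns. This operation, which we call \emph{stretching}, increases the rank by $2$ and the degree by $4$. It preserves transitivity and the parity of each generator outside the ladder. It can be undone by deleting two inner columns.

\begin{theorem}\label{thm:stretch}
Suppose the ladder is long. Then $\G$ is a string C-group equal to $\Alt(\Omega)$ if and only if $\G^+$ is a string C-group equal to $\Alt(\Omega^+)$, where $\Omega^+=\Omega\cup\delta_1\cup\delta_2$.
\end{theorem}

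\begin{proof}
Fix ten consecutive labels of the ladder. They form a ladder themselves, and we insert $\delta_1,\delta_2$ between two of its inner columns. In Steps 1 to 3, ``column'' refers to this shorter ladder or to its stretched version, and $J$ is an interval that contains it. Write $\G_J^+$, $T_J^+$ and $N_J^+$ for the corresponding objects in $\G^+$.

Let $\zeta$ swap the points of $\delta_1$ and of $\delta_2$. Extend each $\rho_j$ to $\Omega^+$ by $\zeta$ if $j$ is a rung label, and by the identity otherwise. Let $\widetilde\G_J$ be generated by these extensions for $j\in J$. Then $\G_J^+$ is generated by $\widetilde\G_J$ and the group $S\leq N_J^+$ of all permutations of the columns. Hence $\G_J^+=N_J^+\widetilde\G_J$.

\medskip\noindent\emph{Step 1. The sets $T_J$ and $T_J^+$ have the same type, and $T_J^+\cap\Omega^2=T_J$.}

Let $T^*$ be the smallest set of the same type as $T_J$ that contains $T_J$, $\delta_1$ and $\delta_2$. It is invariant under $S$, and under the operations $*j$ defined by the extended generators. So $T_J^+\subseteq T^*$. On the other hand, $T_J^+$ contains $T_J$, $\delta_1$ and $\delta_2$, and so Proposition~\ref{prop:types} gives $T_J^+\supseteq T^*$.

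\medskip\noindent\emph{Step 2. Fix an old inner column $\gamma$. Let $g$ be a permutation of $\Omega$ that preserves the set $\gamma$, and let $\widehat g$ be its extension that is uniform on $\gamma,\delta_1,\delta_2$. Then $g\in\G_J$ if and only if $\widehat g\in\G_J^+$.}

If $g\in\G_J$, then $\widehat g$ or $\widehat g\zeta$ lies in $\widetilde\G_J$. If $T_J^+$ is symmetric, then $\zeta\in N_J^+$ and we are done. If not, then no element of $\G_J^+$ reverses one column and fixes another, so it is $\widehat g$ that lies in $\widetilde\G_J$. Conversely, let $\widehat g=yh$ with $y\in N_J^+$ and $h\in\widetilde\G_J$. Then $y$ acts on the new points as $1$ or $\zeta$. Its restriction to $\Omega$ is therefore even, is supported on $O_J$, and preserves $T_J$. So that restriction lies in $N_J$, and $g\in\G_J$.

\medskip\noindent\emph{Step 3. Suppose $[u+1,w-1]$ contains the ten labels, and put $G=\G_{[u,w-1]}$, $H=\G_{[u+1,w]}$ and $K=\G_{[u+1,w-1]}$. Then $G\cap H=K$ if and only if $G^+\cap H^+=K^+$.}

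We use $G,H,K$ as subscripts in place of their intervals. Let $\Delta$ be a set of one or three columns. We claim that $G\cap H=K$ if and only if
\begin{enumerate}
\item[(i)] $T_G\cap T_H=T_K$, and
\item[(ii)] every element of $G\cap H$ that is uniform on $\Delta$ lies in $K$.
\end{enumerate}
Suppose that $G\cap H=K$ and $p\in T_G\cap T_H$. For a column $\gamma'$ disjoint from $p$, we have $\tau(p,\gamma')\in K$. This element fixes another column pointwise, so it preserves $T_K$, and hence $p\in T_K$. This gives (i), and (ii) is clear.

Conversely, assume (i) and (ii), and let $g\in G\cap H$. We first show that $g$ either preserves both $T_G$ and $T_H$, or maps both to their reverses. This is clear if one of them is symmetric. Otherwise $X_G\cap X_G'=X_H\cap X_H'=\emptyset$. By Lemma~\ref{lem:sides}, we have $O_G\cap O_H=O_K$, so $g$ preserves $O_K$. Thus a point of $X_K$ is sent into $X_K\subseteq X_G\cap X_H$ or into $X_K'\subseteq X'_G\cap X_H'$, as required. Now (i) shows that $g$ maps $T_K$ to $T_K$ or $\overline{T_K}$. By Proposition~\ref{prop:types}, the group $N_K$ is transitive on ordered triples of pairwise disjoint members of $T_K$. So $gy$ is uniform on $\Delta$ for some $y\in N_K$, and (ii) gives $g\in K$. This proves the claim.

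Apply the claim to $\G$ with $\Delta=\{\gamma\}$, and to $\G^+$ with $\Delta=\{\gamma,\delta_1,\delta_2\}$. The two versions of (ii) are equivalent by Step 2. The two versions of (i) are equivalent by Step 1, because $S$ preserves $T_G^+$, $T_H^+$ and $T_K^+$ and can move any pair of points into $\Omega$.

\medskip
We now return to the long ladder and apply Proposition~\ref{prop:criterion}. Step 3 matches the intervals $[u,w]$ of $\G$ that contain at least $12$ labels of the ladder with the intervals of $\G^+$ that contain at least $14$. An interval of either group with at most $13$ such labels gives an sggi isomorphic to one given by an interval of the other group. Indeed, if it lies inside the ladder, then it gives the Coxeter generators of a symmetric group. If not, then we may place the new columns so that its generators act on them just as on an old inner column. Therefore $\G$ is a string C-group if and only if $\G^+$ is.

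Finally, $\G=\Alt(\Omega)$ if and only if the generators are even and $T_{[0,r-1]}$ has type (d). By Step 1, this is unaffected by stretching.
\end{proof}

\subsection{How many ladders can there be?}

Call the ladder \emph{left-paired} if $T_{[0,b]}$ has type (a) or (b), and \emph{right-paired} if $T_{[a,r-1]}$ has type (a) or (b).

\begin{proposition}\label{prop:four}
Let $\G=\Alt(\Omega)$ be a string C-group. Every long ladder is left-paired or right-paired, but not both. There are at most two maximal long ladders of each kind.
\end{proposition}

\begin{proof}
If a ladder were neither, then $\G_{\leq b}\cap\G_{\geq a}=\G_{[a,b]}$ would contain a $3$-cycle. If it were both, then by Lemma~\ref{lem:sides} the inner columns and the sets $\gamma_{a-1}g$ $(g\in\G_{<a})$ and $\gamma_bh$ $(h\in\G_{>b})$ would form a block system for $\G$. Neither is possible.

By duality, it remains to bound the number of left-paired ladders. Let $[a,b]$ and $[a',b']$ be maximal long ladders with $b<a'$, and suppose that the second is left-paired. Primes on $\gamma$, $E$ and $T$ will refer to the second ladder. The members of $T'_{[0,b']}$ partition the union of $E'$ and the second ladder into sets of size two, which we call \emph{couples}. By Lemma~\ref{lem:sides}(1), every generator sends each couple in $E'$ to a couple. By the same lemma, no label below $a'$ is a rung label of the second ladder, since that ladder would then be right-paired. Hence the first ladder lies in $E'$. The involution that swaps the points of each couple commutes with $\G_{[a,b]}$, so the columns of the first ladder are couples. Also, the generators of the second ladder move only four points each, so Lemma~\ref{lem:sides} shows that the second ladder lies in $F$.

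Put $j=b+1$ and $q=\gamma_b\rho_j$. Labels above $j$ preserve the set $\gamma_b$, and $F\neq\gamma_b$. So $q$ is a couple disjoint from $\gamma_b$. Take a shortest path from $\gamma_b$ to $\gamma'_{a'-1}$ with labels at least $j$. It stays in $E'$, so the corresponding word maps the couple $\gamma_b$ to the couple $\gamma'_{a'-1}$. Therefore $\gamma_b$ lies in $T'_{[j,r-1]}$ or in its reverse. Since $j$ is not a rung label of the second ladder, $q$ lies in the same set. By Proposition~\ref{prop:types}, we have $\tau(\gamma_b,q)\in\G_{\geq j}$.

If $q\in T_{[0,j]}$, then also $\tau(\gamma_b,q)\in\G_{\leq j}$. The intersection condition then gives $\rho_j=\tau(\gamma_b,q)$, and the first ladder is not maximal. So $q\notin T_{[0,j]}$. As $\gamma_b*j\in T_{[0,j]}$, we conclude that
\begin{equation}\label{eq:first}
b+1\text{ is a rung label of the first ladder, and }T_{[0,b+1]}\text{ is not symmetric.}
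\end{equation}
Now $T'_{[0,b']}$ contains an inner column of the first ladder in some order. The generator $\rho_j$ reverses this column, and $j$ is not a rung label of the second ladder. Thus $T'_{[0,b']}$ is symmetric. So the second ladder cannot satisfy the analogue of \eqref{eq:first}, and it is not followed by another left-paired maximal long ladder.
\end{proof}

\section{Finding a long ladder}\label{sec:exist}

The goal of this section is the following result.

\begin{theorem}\label{thm:exist}
There is an absolute constant $C$ such that, if $k\geq1$ and $r>Ck$, then every string C-group of rank $r$ for $A_{2r+k}$ has a ladder of length $22$.
\end{theorem}

Let $\G=\Alt(\Omega)$ be a string C-group of rank $r$, with $|\Omega|=n=2r+k$. Put $\theta=k+\sqrt n$. All implied constants below are absolute. Since $r=O(\theta)$ implies $r=O(k)$, we may assume that $r$ exceeds any fixed multiple of $\theta$. We will repeatedly use the fact that no proper nonempty subset of $\Omega$ is invariant under all the generators.

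\subsection{Layers}

\begin{lemma}\label{lem:merge}
If $i<r-1-\log_2n$, then $\G_{<i}$ is intransitive, and $\G_{\leq i}$ has fewer orbits than $\G_{<i}$.
\end{lemma}

\begin{proof}
If $\G_{<i}$ is transitive, then $\G_{>i}$ is semiregular, so $2^{r-1-i}\leq|\G_{>i}|\leq n$. This proves the first statement. If $\rho_i$ preserves each orbit of $\G_{<i}$, then these orbits form a block system for $\G$. They are then single points, and $\rho_i=1$, a contradiction.
\end{proof}

Put $M=\lceil\sqrt n\,\rceil$ and $r'=r-M-\lceil\log_2n\rceil-1$. By Lemma~\ref{lem:merge}, the group $\G_{<r'}$ has more than $M$ orbits. Fix one of them, say $W$, with $|W|\leq M$. For $0\leq i\leq r'$, let $F_i$ be the union of those $\G_{<i}$-orbits in $\Omega$ that are isomorphic, as $\G_{<i}$-sets, to a $\G_{<i}$-orbit in $W$. Let $E_i=\Omega\setminus F_i$. Then
\[
\Omega=F_0\supseteq F_1\supseteq\cdots\supseteq F_{r'}\supseteq W,
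\]
and $F_i$ is invariant under every generator other than $\rho_i$.

The \emph{layers} are the sets $P_i=F_i\setminus F_{i+1}$ for $i<r'$, together with $P_{r'}=F_{r'}$. Write $p_i=|P_i|$. The layer $P_i$ is invariant under all generators other than $\rho_i$ and $\rho_{i+1}$. An edge between two different layers joins $P_{i-1}$ to $P_i$ for some $i$, and has label $i$. There is at least one such $i$-edge whenever $E_i\neq\emptyset$.

Call a label $i<r'$ \emph{regular} if $p_{i-1}=p_i=2$ and $\rho_i$ interchanges $P_{i-1}$ and $P_i$.

\subsection{Most labels are regular}

Let $t$ be the least label below $r'$ whose generator moves a point of $W$, with $t=r'$ if there is none. We treat the labels above and below $t$ separately. Call $i<r'$ \emph{idle} if $\G_{<i}$ and $\G_{\leq i}$ have the same orbits on $W$. Fewer than $M$ labels below $r'$ fail to be idle, and $t$ is one of them if $t<r'$.

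\begin{lemma}\label{lem:late}
If $i>t$ is idle, then $p_i\geq2$. If $i-1>t$ is also idle and $p_{i-1}=p_i=2$, then $i$ is regular.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the nontrivial $\G_{<i}$-orbits in $F_i$. It is nonempty and invariant under $\G_{<i}$ and $\G_{>i}$. Since $i$ is idle, $\rho_i$ preserves each $\G_{<i}$-orbit in $F_{i+1}$. If $Y\subseteq F_{i+1}$, it follows that $Y=\Omega$ and that $\rho_i$ preserves all $\G_{<i}$-orbits, contrary to Lemma~\ref{lem:merge}. So $P_i$ contains a nontrivial $\G_{<i}$-orbit.

Under the further assumptions, $P_i$ is a single orbit of $\G_{<i-1}$. This group commutes with $\rho_i$ and preserves $P_{i-1}$. One point of $P_i$ is sent to $P_{i-1}$ by $\rho_i$, and so both are.
\end{proof}

For $i\leq t$, the set $F_i$ is the set of fixed points of $\G_{<i}$. So for $i<t$, the layer $P_i$ consists of the vertices whose least incident label is $i$. Let $d_i$ be the number of $i$-edges between $P_{i-1}$ and $P_i$, and let $e_i$ be the number of $i$-edges inside $P_i$. For $i<t$ we have
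\[
p_i=d_i+2e_i,\qquad d_i\geq1\quad(i\geq1).
\]
If $t>0$, then $d_0=0$, and $e_0\geq2$ because $\rho_0$ is even.

A label $i<t$ with $d_i=1$ is a \emph{bridge}. The two ends of the unique edge from $E_i$ to $F_i$ are then fixed by $\G_{\geq i+2}$. A bridge $i$ is \emph{shaded} if $\G_{>i}$ moves a point of $E_i$. An unshaded bridge with $p_i=1$ is a \emph{cut}.

\begin{lemma}\label{lem:host}
If $i$ is a shaded bridge, then for some $h<i$ there is an $h$-edge inside $P_h$ whose ends both have greatest incident label $i+1$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of vertices with greatest incident label $i+1$, and let $Z\neq\emptyset$ be the set of points of $E_i$ moved by $\G_{>i}$. The set $Z$ is invariant under $\G_{<i}$ and $\G_{>i}$. If $Q$ misses $E_i$, then $Z$ is the set of points of $E_i$ moved by $\G_{\geq i+2}$. It then avoids the edge from $E_i$ to $F_i$, and so it is also invariant under $\rho_i$, which is impossible. Thus the first layer $P_h$ that meets $Q$ has $h<i$. Since $\rho_h$ preserves $Q$ and $Q$ misses $P_{h-1}$, we obtain the required edge.
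\end{proof}

Assign one such edge to each shaded bridge. Different bridges receive different edges. If $m_h$ is the number of assigned edges in $P_h$, then $m_h\leq e_h$. Put $\epsilon_h=1$ if $h$ is a shaded bridge and $\epsilon_h=0$ otherwise. For $h<t$, define the \emph{surplus}
\[
s_h=p_h-2-m_h+\epsilon_h=(d_h+e_h-2)+(e_h-m_h)+\epsilon_h.
\]
Since $\sum m_h=\sum\epsilon_h$, we have
\begin{equation}\label{eq:sum}
\sum_{h<t}p_h=2t+\sum_{h<t}s_h.
\end{equation}
Cuts have surplus $-1$, and all other labels have nonnegative surplus. A label $h\geq1$ of surplus zero is of one of three kinds:
\begin{enumerate}
\item[(A)] $d_h=2$ and $e_h=0$;
\item[(B)] $h$ is a shaded bridge and $p_h=1$;
\item[(H)] $h$ is an unshaded bridge and $e_h=m_h=1$.
\end{enumerate}
The next lemma shows how the intersection condition pays for the cuts.

\begin{lemma}\label{lem:cuts}
Between any two cuts there is a label of surplus at least $2$.
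\end{lemma}

\begin{proof}
Let $i<i'$ be cuts, with $P_i=\{v\}$. The supports of $\G_{\leq i}$ and $\G_{>i}$ meet exactly in $v$, and $v\G_{>i}=F_i$. The same holds at $i'$. Put $\alpha=\rho_{i+1}$ and $\beta=\rho_{i+2}$.

The even permutation $\alpha$ has $1+e_{i+1}$ transpositions, so $e_{i+1}$ is odd and $i+1<i'$. If $e_{i+1}\geq3$, then $s_{i+1}\geq2$. So suppose that $P_{i+1}=\{v',x,x'\}$, where $v'=v\alpha$ and $x'=x\alpha$.

Let $O=v\langle\alpha,\beta\rangle$. Lemma~\ref{lem:3cycle} at the cut $i$ shows that $\G_{\leq i+2}\geq\Alt(O)$. At the cut $i'$, it shows that $\G_{>i}\geq\Alt(F_i)\geq\Alt(O)$. By the intersection condition, the dihedral group $\langle\alpha,\beta\rangle$ contains $\Alt(O)$, and so $|O|\leq3$. The set $\{v,v'\}$ is fixed pointwise by $\G_{\geq i+3}$ but is not an orbit of $\G_{>i}$. As $\beta$ fixes $v$, it must move $v'$. Hence $O=\{v,v',v'\beta\}$, and $v'\beta$ lies in $P_{i+2}$. Moreover, some power of $\alpha\beta$ is a $3$-cycle on $O$, so $\alpha\beta$ has no other cycle of length $3$.

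Every generator other than $\beta$ preserves $\{x,x'\}$. So $\beta$ sends one of these points, say $x$, into $P_{i+2}$. If $\beta$ fixed $x'$, then $\{x',x,x\beta\}$ would support a second $3$-cycle of $\alpha\beta$. Thus $x'\beta\in P_{i+2}$ as well, and $d_{i+2}=3$. Now $\beta$ has $3+e_{i+2}$ transpositions, so $e_{i+2}\geq1$. Therefore $s_{i+2}\geq2$ and $i+2<i'$.
\end{proof}

\begin{lemma}\label{lem:H}
If $h$ is of kind (H) and $h+2<t$, then $s_{h+1}\neq0$ or $s_{h+2}\neq0$.
\end{lemma}

\begin{proof}
Write $P_h=\{v,x,x'\}$, where $\{x,x'\}$ is the edge assigned to a shaded bridge $i>h$. The group $\G_{\geq h+2}$ fixes $E_h\cup\{v\}$ pointwise, and $\rho_{i+1}$ swaps $x$ and $x'$. Both $E_h\cup\{v\}$ and $\{x,x'\}$ are invariant under all generators other than $\rho_{h+1}$. So $\rho_{h+1}$ preserves neither set.

Suppose that $i\geq h+2$. Then $\rho_{h+1}$ commutes with $\rho_{i+1}$, so it cannot join $v$ to $x$ or $x'$. It therefore sends $v$ and one of $x,x'$ into $P_{h+1}$. Using the commutation again, it sends all three points there. Hence $d_{h+1}=3$ and $s_{h+1}>0$.

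Now suppose that $i=h+1$ and $s_{h+1}=0$. Then $h+1$ is of kind (B), so $p_{h+1}=1$ and $h+2$ is a bridge. The greatest label at $x$ and $x'$ is $h+2$, so this bridge is unshaded. The edges of $\rho_{h+2}$ are $\{x,x'\}$, one edge from $P_{h+1}$ to $P_{h+2}$, and $e_{h+2}$ edges inside $P_{h+2}$. Thus $e_{h+2}$ is even. Either $e_{h+2}=0$ and $h+2$ is a cut, or $e_{h+2}\geq2$ and $s_{h+2}>0$.
\end{proof}

\begin{proposition}\label{prop:regular}
All but $O(\theta)$ labels are regular.
\end{proposition}

\begin{proof}
Let $\sigma$ be the sum of the positive surpluses, and let $\nu$ be the number of idle labels $i>t$ with $p_i>2$. By Lemma~\ref{lem:cuts}, there are at most $1+\sigma/2$ cuts. So \eqref{eq:sum} and Lemma~\ref{lem:late} give
\[
2r+k=n\geq\Bigl(2t+\frac\sigma2-1\Bigr)+2(r'-t-M)+\nu.
\]
Hence $\sigma+\nu=O(\theta)$. It follows that $O(\theta)$ labels have nonzero surplus, and by Lemma~\ref{lem:H} there are $O(\theta)$ labels of kind (H).

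The number of labels of kind (B) is at most $\sum m_h$. If $m_h>0$, then $h=0$, or $h$ is of kind (H), or $s_h>0$. In each case $m_h\leq e_h\leq s_h+2$. So $\sum m_h=O(\theta)$. Thus all but $O(\theta)$ labels below $t$ are of kind (A). If $i-1$ and $i$ are both of kind (A), then $i$ is regular. Lemma~\ref{lem:late} handles the labels between $t$ and $r'$, and $r-r'=O(\theta)$.
\end{proof}

\subsection{From layers to ladders}

A generator with a regular label may still act on distant layers. We now rule this out for many consecutive labels. Call a regular label $j$ \emph{good} if
\[
E_j=P_{j-1}\G_{<j}\qquad\text{and}\qquad F_j=P_j\G_{>j}.
\]

\begin{lemma}\label{lem:good}
All but $O(\theta)$ labels are good.
\end{lemma}

\begin{proof}
Form a graph on $\Omega$ using, for each regular $i$, the two $i$-edges from $P_{i-1}$ to $P_i$. This is a forest, and by Proposition~\ref{prop:regular} it has $O(\theta)$ components. Add to it all $0$-edges, then all $1$-edges, and so on. The number of components drops at only $O(\theta)$ labels.

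Let $j$ be a regular label at which it does not drop, and put $Z=E_j\setminus P_{j-1}\G_{<j}$. This set is invariant under $\G_{<j}$ and $\G_{>j}$, and it meets no forest edge with label at least $j$. So it is a union of components just before the $j$-edges are added. It is therefore invariant under $\rho_j$ too, and so $Z=\emptyset$. Adding the labels in decreasing order gives the condition on $F_j$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemma~\ref{lem:good}, we may assume that there is an interval $[a,b]$ of $51$ good labels. Write $P_i=\{x_i,x_i'\}$ for $a-1\leq i\leq b$, with $x_{i-1}\rho_i=x_i$, and put $\tau_i=(x_{i-1},x_i)(x'_{i-1},x'_i)$.

Let $j\in[a+2,b-2]$. Then $\rho_j$ preserves $P_{j-2}$ and commutes with $\G_{<j-1}$. Since $j-1$ is good, $\rho_j$ either fixes $E_{j-1}$ pointwise or swaps the two points of $P_{j-2}g$ for every $g\in\G_{<j-1}$. In the second case, call $j$ \emph{left-twisted}. Define \emph{right-twisted} dually, using $F_{j+1}$. If $j$ is neither, then $\rho_j=\tau_j$.

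Suppose that $[a+2,b-2]$ contains a left-twisted label $j$ and a right-twisted label. Then the sets $P_{a-1}g$ $(g\in\G_{<a})$, $P_a,\ldots,P_{b-1}$ and $P_bh$ $(h\in\G_{>b})$ partition $\Omega$ into pairs. The sets $P_{a-1}g$ are permuted by $\G_{<a}$, and each is preserved by $\G_{>a}$. Together with $P_a$, they are the cycles of $\rho_j$ on $E_a\cup P_a$, and these cycles are permuted by $\rho_a$. The dual statements hold for the sets $P_bh$, and every generator sends each of $P_a,\ldots,P_{b-1}$ to one of $P_{a-1},\ldots,P_b$. So the partition is a block system for $\G$, which is impossible.

The rest of the argument is symmetric under reversing the labels, so we may assume that no label in $[a+2,b-2]$ is right-twisted. If $j$ is left-twisted, then $\rho_j$ has $2+|E_{j-1}|/2$ transpositions. As the generators are even, no two consecutive labels are left-twisted.

Suppose that $i<j$ are left-twisted labels in $[a+3,b-3]$. Then $\rho_{j-1}=\tau_{j-1}$ and $\rho_{j+1}=\tau_{j+1}$, and so
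\[
\tau_j=\rho_{j+1}^{\,\rho_j\rho_{j+1}}\in\G_{\geq j},\qquad
(x'_{j-1},x_j)(x_{j-1},x'_j)=\rho_{j-1}^{\,\rho_j\rho_{j-1}}\in\G_{\leq j}.
\]
The conjugate of $\rho_i$ by $\rho_{i-1}\rho_i\cdots\rho_{j-1}$ swaps the points of $P_{j-1}$ and fixes those of $P_j$. Conjugating the second displayed element by it gives $\tau_j\in\G_{\leq j}$. The intersection condition forces $\rho_j=\tau_j$, a contradiction. Thus at most one of the $45$ labels in $[a+3,b-3]$ is twisted, and we have a ladder of length $22$.
\end{proof}

\section{Families of string C-groups for alternating groups}\label{sec:families}

\subsection{Reduced string C-groups}

Call a string C-group \emph{reduced} if it has no ladder of length $22$. Let $\mathcal R_k$ be the set of isomorphism classes of reduced string C-groups of excess $k$ for alternating groups. By Theorem~\ref{thm:exist}, its members have rank at most $Ck$, so $\mathcal R_k$ is finite. For $\Delta\in\mathcal R_k$, let $r(\Delta)$ be its rank and let $d(\Delta)$ be its number of maximal long ladders. By Proposition~\ref{prop:four}, we have $d(\Delta)\leq4$.

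\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Stretching a maximal long ladder changes only its own generators and those with rung labels. The latter move more than four points, and so they belong to no ladder. Hence the stretched ladder remains maximal and all other maximal ladders are unaffected. The same is true when we undo a stretch, provided that the ladder remains long. These operations commute with one another and preserve $n-2r$. By Theorem~\ref{thm:stretch}, they also preserve being a string C-group for an alternating group.

Given $\G$ of excess $k$, shorten each maximal long ladder to length $20$ or $21$. We obtain a well-defined $\Delta\in\mathcal R_k$. Conversely, $\G$ is recovered by stretching the $i$th maximal long ladder of $\Delta$ a uniquely determined number $t_i\geq0$ of times. So the string C-groups of excess $k$ correspond bijectively to the tuples $(\Delta;t_1,\ldots,t_{d(\Delta)})$, and the rank is $r(\Delta)+2\sum t_i$. At most $r(\Delta)\leq Ck$ generators lie outside the long ladders.
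\end{proof}

The bijection in this proof gives
\begin{equation}\label{eq:gf}
\sum_r a_k(r)x^r=\sum_{\Delta\in\mathcal R_k}\frac{x^{r(\Delta)}}{(1-x^2)^{d(\Delta)}}.
\end{equation}
Duality reverses the order of the maximal long ladders and interchanges the left-paired and right-paired ones. So if $\Delta$ is self-dual, then no such ladder is sent to itself, and $d(\Delta)\in\{0,2,4\}$. A tuple gives a self-dual group exactly when $\Delta$ is self-dual and the sequence $(t_i)$ is a palindrome. Hence
\begin{equation}\label{eq:gfsd}
\sum_r a^{\sd}_k(r)x^r=\sum_{\substack{\Delta\in\mathcal R_k\\ \Delta\text{ self-dual}}}\frac{x^{r(\Delta)}}{(1-x^4)^{d(\Delta)/2}}.
\end{equation}

\subsection{Examples obtained by gluing}

For the remaining assertions we use the vertex-gluing construction of Cunningham and Mixer; see also \cite{LM} for symmetric groups. Take two transitive string C-groups of even permutations, the first of rank $m$. Suppose that the first has a vertex incident only with its greatest label, and that the second has a vertex incident only with label $0$. Identify these two vertices to a single vertex $v$, and add $m$ to the labels of the second graph. By Lemma~\ref{lem:3cycle}, the resulting sggi $\G$ is an alternating group. By \cite[Theorem 3.9]{CM}, it is a string C-group provided that
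\[
\G_{<m}\cap\G_{\geq i}=\G_{[i,m-1]}\quad(1\leq i\leq m-2),\qquad
\G_{\geq m}\cap\G_{\leq j}=\G_{[m,j]}\quad(m+1\leq j\leq r-2).
\]
These conditions are also clearly necessary.

Lemma~\ref{lem:3cycle} gives $\G_{\geq i}=\G_{[i,m-1]}\Alt(v\G_{\geq i})$. So the first condition says that, for $1\leq i\leq m-2$, every element of $\G_{<m}$ supported on $v\G_{[i,m-1]}$ lies in $\G_{[i,m-1]}$. This is a property of the first piece and its chosen vertex alone. We call such a piece \emph{right-open}, and we define \emph{left-open} dually. Thus the glued group is a string C-group exactly when the first piece is right-open and the second is left-open.

For even $j$ with $2\leq j\leq m-1$, let $\Lambda(m,j)$ be given by two paths with labels $0,\ldots,m-1$, together with a $j$-edge between their $i$th vertices for $1\leq i\leq j$. It has rank $m$ and degree $2m+2$, and it is the group $\G(j-1,m-j+1)$ of \cite{CM}. By \cite[Theorem 5.5]{CM}, gluing it at the last vertex of a path to the dual of any group of the same form gives a string C-group. So $\Lambda(m,j)$ is right-open.

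For $f\in\{14,22\}$, let $\Sigma_f$ be the sggi of degree $f$ generated by the even permutations
\begin{align*}
\rho_0&=(1,2)(f-7,f-6)(f-5,f-4)(f-3,f-2),\\
\rho_1&=(2,3)(4,5)\cdots(f-2,f-1),\\
\rho_2&=(3,4)(5,6)\cdots(f-7,f-6)\cdot(f-1,f).
\end{align*}
Its graph is a path with one double edge. Reversing the path shows that $\Sigma_{14}$ is self-dual.

\begin{lemma}\label{lem:sigma}
The group $\Sigma_f$ is a string C-group equal to $A_f$. It is left-open at $1$ and right-open at $f$.
\end{lemma}

\begin{proof}
The orbits of $\langle\rho_0,\rho_1\rangle$ are $\{1,2,3\}$, the eight points $f-8,\ldots,f-1$, and orbits of size at most $2$. The orbits of $\langle\rho_1,\rho_2\rangle$ are $\{1\}$, $\{2,\ldots,f-5\}$, $\{f-4,f-3\}$ and $\{f-2,f-1,f\}$. Since $f-6$ is $8$ or $16$, the elements $(\rho_0\rho_1)^8$ and $(\rho_1\rho_2)^{16}$ are $3$-cycles on $\{1,2,3\}$ and $\{f-2,f-1,f\}$. This gives the two openness conditions. Conjugating the first $3$-cycle by $\langle\rho_1,\rho_2\rangle$ and the second by $\langle\rho_0,\rho_1\rangle$ gives a connected set of $3$-cycles that covers all the points. So $\Sigma_f=A_f$.

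Suppose that $(\rho_0\rho_1)^l\in\langle\rho_1,\rho_2\rangle$. This element fixes $1$, so $3$ divides $l$. It also preserves $\{f-4,f-3\}$. On the orbit of size eight, the only nontrivial power of $\rho_0\rho_1$ that preserves a set of size two is the reversal of the path, which sends $f-4$ to $f-5$. So $8$ divides $l$, and $(\rho_0\rho_1)^l=1$. Hence $\langle\rho_0,\rho_1\rangle\cap\langle\rho_1,\rho_2\rangle=\langle\rho_1\rangle$.
\end{proof}

If we glue a right-open piece to $\Sigma_f$, then the result is right-open at the vertex $f$. Indeed, the required alternating groups come from Lemma~\ref{lem:sigma} for intervals inside $\Sigma_f$, and from Lemma~\ref{lem:3cycle} for longer intervals. We may therefore glue, in this order, $\Lambda(m_1,j_1)$, then $q$ copies of $\Sigma_{14}$, then $q'$ copies of $\Sigma_{22}$, and finally the dual of $\Lambda(m_2,j_2)$. We obtain a string C-group for $A_n$ with
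\begin{equation}\label{eq:chain}
r=m_1+m_2+3q+3q',\qquad k=n-2r=3+7q+15q'.
\end{equation}
Taking $m_1=m_2=3$ shows that the bound $Ck$ in Theorem~\ref{thm:structure} has the right order of magnitude.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $r>Ck$. A term of \eqref{eq:gf} contributes to $a_k(r)$ only if $d=d(\Delta)$ is positive and $r\equiv r(\Delta)\pmod2$. Its contribution is then
\[
\binom{(r-r(\Delta))/2+d-1}{d-1},
\]
a polynomial in $r$ of degree $d-1\leq3$ with positive leading coefficient. If $k=3$ or $k\geq87$, then $k=3+7q+15q'$ for some $q,q'\geq0$. Choosing $j_i\geq22$ and $m_i-j_i\geq22$ in \eqref{eq:chain} gives examples with four maximal long ladders and with rank of either parity. So both polynomials have degree $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
The first statement follows from \eqref{eq:gfsd} in the same way. That formula also shows that, for $r>Ck$, whether $a_k^{\sd}(r)$ is positive depends only on $r$ modulo $4$.

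In \eqref{eq:chain}, take $m_1=m_2=m$, $j_1=j_2=2$, $q'=0$ and $0\leq q\leq3$. The resulting group is self-dual, with degree $4m+3+13q$ and excess $3+7q\leq24$. These degrees include all large $n$. By \cite{CFLM}, the excess is always positive for $n\geq12$. So the highest self-dual rank is $\frac{n-k}{2}$, where $k$ is the least integer in $[1,24]$ with $k\equiv n\pmod 2$ and $a_k^{\sd}(\frac{n-k}{2})>0$. For large $n$, this value of $k$ depends only on $n$ modulo $8$.
\end{proof}

\section{Conclusion and Open Problems}

For each $k$, the finite set $\mathcal R_k$ determines all string C-groups of excess $k$ for all alternating groups. Formulas \eqref{eq:gf} and \eqref{eq:gfsd} count them in every rank, and the count up to duality is $\frac12(a_k(r)+a_k^{\sd}(r))$. In particular, the two open problems and the conjecture of \cite{CM} become, for large $n$, questions about the self-dual members of $\mathcal R_1,\ldots,\mathcal R_4$. Our constant $C$ is effective, but we have made no attempt to make it small enough for a direct search.

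\medskip\noindent\textbf{Open Problem 1.}
Find the best range of ranks for Theorem~\ref{thm:count}. Compute the polynomials $f_{k,0}$ and $f_{k,1}$ for small $k$, and the eight integers in Theorem~\ref{thm:sd}.

\medskip
The parity of the generators was used in Section~\ref{sec:exist} to force two points into most layers. For symmetric groups, the theorem of \cite{CFL} stops at rank $\frac{n+3}{2}$, which is where ladders may begin to matter.

\medskip\noindent\textbf{Open Problem 2.}
Let $c_\kappa$ be the stable number of string C-groups of rank $n-\kappa$ for $S_n$, and fix $j\geq1$. For $n=2\kappa+3-j$, is the difference between the actual number and $c_\kappa$ eventually a quasi-polynomial in $\kappa$?

\end{document}
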